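# A Dichotomy for Parametrized Metrical Service Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

In a parametrized metrical service system (MSS), a server chases sets in an $n$-point metric space, and every request comes from a known list of $m$ sets. Bubeck and Rabani (2020) and Gan, Sun and Umboh (2026) bounded the competitive ratio in terms of $m$ alone on particular families of trees. We determine all classes of metrics on which this is possible.

Our main result is a dichotomy governed by two explicit configurations of points. If a class excludes large copies of both, then for every $m$ a deterministic algorithm has a ratio independent of $n$. Otherwise, three request types already force a deterministic ratio of $\Theta(n)$ and a randomized ratio of $\Omega(\log n)$. In particular, no constant ratio is possible for three sets on the line.

We also show that three request types can simulate arbitrary requests, which gives a tight randomized bound of $\Theta(\log^2 n)$ on general metrics. Finally, we classify parametrized metrical task systems: on every class containing arbitrarily large spaces, the deterministic ratio for fixed $m\ge2$ is either $\Theta(\log n)$ or $\Theta(n)$.

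## 1 Introduction

In a *metrical task system* (MTS) [2], a server moves among the $n$ points of a metric space. Each request assigns a service cost to every point, and the server pays for both movement and service. A *metrical service system* (MSS) [7] has service costs in $\{0,\infty\}$, so a request is a set that the server must enter.

With unrestricted requests, the deterministic competitive ratio is $\Theta(n)$ on every metric [2]. The randomized ratio is always between $\Omega(\log n)$ and $O(\log^2 n)$, and both bounds are attained [3, 4].

Concrete problems often have far better ratios, because they allow few of the possible requests. Power management, for example, has two request types and a constant ratio [1]. Burley and Irani [6] began the study of task systems with a prescribed set of tasks. Another line of work bounds the size of each requested set; see [8] and its references.

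**Parametrized MTS.** Bubeck and Rabani [5] took the number $m$ of request types as the parameter. For MTS on uniform metrics they found a deterministic ratio of $\Theta(m\log(en/m))$. On two-level hierarchically separated trees (HSTs), two tasks already force $\Theta(n)$.

**Parametrized MSS.** For MSS, the dependence on $n$ can disappear. The ratio is $\Theta(m)$ on large uniform metrics, and it is bounded in terms of $m$ and $k$ on $k$-level HSTs [5]. Gan, Sun and Umboh [11] gave a deterministic $2m$-competitive algorithm on weighted stars and determined the randomized ratio on two-level HSTs. They ruled out a constant ratio on HSTs of unbounded depth for $m\ge4$. On general metrics, they obtained a constant ratio for $m=2$ and a lower bound of $\Omega(\log n)$ for $m=3$.

These results treat one family of metrics at a time. We study the general questions behind them.

**Question 1.** On which classes of metrics, and for which $m$, is the ratio of parametrized MSS independent of $n$?

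**Question 2.** When the ratio depends on $n$, how much does a bound on $m$ help?

**Question 3.** How does the ratio of parametrized MTS depend on the metric?

**Remark.** Question 1 is posed in [11], following [5]. The case of three sets on HSTs or on the line is left open there, as is Question 3 for weighted stars.

### 1.1 Our Contributions

For a finite metric space $X$, let $c_m^{\det}(X)$ and $c_m^{\mathrm{rand}}(X)$ be the optimal competitive ratios of MSS on $X$, for the worst choice of $m$ sets. For a class $\mathcal C$ of finite metric spaces, let $c_m^{\det}(\mathcal C,n)$ and $c_m^{\mathrm{rand}}(\mathcal C,n)$ be the suprema over all subspaces, with at most $n$ points, of members of $\mathcal C$.

**The dichotomy.** Two configurations determine the answer to Question 1.

A *ladder of order $N$* consists of a point $z$ and pairs $\{x_i,y_i\}$, $1\le i\le N$, called *rungs*. With $a_i=d(x_i,y_i)>0$ and $b_i=d(z,x_i)$, each term of
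$$a_N,\ \dots,\ a_1,\ b_1,\ \dots,\ b_N$$
must be at least four times the preceding term. Thus the rungs shrink as they recede from $z$.

Call sets $C_1,\dots,C_k$ *$(D,\lambda)$-separated* if each has diameter at most $D/\lambda$ and all distances between different sets lie in $[D,4D]$.

A *crossing of order $N$* consists of $N$ sets $C_i=\{x_i,y_i,x_i',y_i'\}$ that are $(D,4^N)$-separated for some $D>0$. The distances $a_i=d(x_i,y_i)$ and $b_i=d(x_i',y_i')$ must be positive and satisfy
$$a_{i+1}\le a_i/4,\qquad b_{i+1}\ge4b_i .$$
The two pairs in $C_i$ may share points.

An *obstruction* is a ladder or a crossing. Let $\nu(X)$ be the largest order of an obstruction in $X$, or $1$ if there is none.

**Theorem 1.1.** *Let $\mathcal C$ be any class of finite metric spaces.*

*(a) If $\nu$ is bounded on $\mathcal C$, then for every $m$ the ratio $c_m^{\det}(X)$ is bounded on $\mathcal C$.*

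*(b) If $\nu$ is unbounded on $\mathcal C$, then for every $m\ge3$,*
$$c_m^{\det}(\mathcal C,n)=\Theta(n)\qquad\text{and}\qquad c_m^{\mathrm{rand}}(\mathcal C,n)=\Omega(\log n).$$

Since $m=2$ always admits a constant ratio [11], this answers Question 1 completely. Whether the ratio is bounded depends neither on $m\ge3$ nor on the use of randomization. The theorem also answers Question 2 for deterministic algorithms: a bound on $m$ either removes $n$ from the ratio or gives no asymptotic gain.

The theorem has a quantitative form for a single space. Let $\operatorname{tow}(0,m)=m$ and $\operatorname{tow}(h+1,m)=2^{\operatorname{tow}(h,m)}$.

**Theorem 1.2.** *For every finite metric space $X$ and every $m\ge3$,*
$$\Omega(\log\nu(X))\le c_3^{\mathrm{rand}}(X)\le c_m^{\det}(X)\le\operatorname{tow}\big(O(\nu(X)),m\big).$$

Both ends are optimal up to the hidden constants. An HST that is a crossing of order $N$ has randomized ratio $O(\log N)$ by [4]. The $k$-level HSTs of [11] have $\nu\le k$, and for $m\ge4$ their randomized ratio is a tower of height $\Omega(k)$.

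**Examples.** An obstruction of order $N$ uses at least $N$ distinct distances. Hence $k$-level HSTs and unweighted graphs of diameter $k$ fall under (a). So do weighted stars. There, any two pairs of distinct points satisfy $d(x_1,x_2)\le d(x_1,y_1)+d(x_2,y_2)$, which excludes obstructions of order $2$.

The line falls under (b): take $z=0$, $x_i=4^i$ and $y_i=4^i+4^{-i}$. Ladders of all orders also occur in HSTs, in weighted trees of depth two, and, by Lemma 3.2, in any class of connected unweighted graphs of unbounded diameter.

**Corollary 1.3.** *With three request types, no randomized algorithm has a constant ratio on line metrics or on HSTs. The worst-case deterministic ratio on both is $\Theta(n)$.*

**General metrics.** We next show that three types are as hard as arbitrary requests. Let $c(M)$ be the ratio of MSS on $M$ when all nonempty sets may be requested.

**Theorem 1.4.** *For every $k$-point subset $M$ of a nonzero normed space, there is a $3k$-point subset $X$ of the same space with $c_3(X)\ge c(M)/3$. This holds for both deterministic and randomized ratios. Consequently, for every $m\ge3$, the worst-case randomized ratio on $n$-point metrics is $\Theta(\log^2n)$.*

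This improves the $\Omega(\log n)$ bound of [11] to the optimal order.

**Task systems.** Define $t_m^{\det}$ and $t_m^{\mathrm{rand}}$ as above, with $m$ tasks in place of $m$ sets. A *ray of order $N$* consists of points $z,x_1,\dots,x_N$ with $d(z,x_{i+1})\ge4d(z,x_i)>0$. A *pairing of order $N$* consists of $N$ two-point sets that are $(D,4^N)$-separated for some $D$.

**Theorem 1.5.** *Fix $m\ge2$ and a class $\mathcal C$ containing arbitrarily large spaces. If $\mathcal C$ contains rays of all orders or pairings of all orders, then $t_m^{\det}(\mathcal C,n)=\Theta(n)$. Otherwise $t_m^{\det}(\mathcal C,n)=\Theta(\log n)$. In both cases $t_m^{\mathrm{rand}}(\mathcal C,n)=\Omega(\log n)$. The constants may depend on $m$ and $\mathcal C$.*

Weighted stars contain rays of all orders, so their deterministic ratio is $\Theta(n)$ even with two tasks.

### 1.2 Our Techniques

**Upper bound.** We map the space, by a Lipschitz map preserving all request sets, onto a subset of bounded size. Redundant subtrees are also deleted in [5, 11], but there the size bound comes from counting subtrees with a fixed number of levels. Here the number of scales is unbounded, and there are infinitely many kinds of subtrees.

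The main new ingredient is Lemma 3.5. In a long sequence of labeled ultrametrics, either an earlier one maps into a later one, or one can select an increasing sequence of distances from them. After redundant subtrees are removed, a long root-to-leaf path therefore yields a ladder. A node with many children yields a crossing, by applying the lemma in both directions.

**Lower bounds.** Finding a structured hard subspace is a classical route to online lower bounds [13]. Our treatment of crossings builds on two earlier ideas: the two opposing geometric cost sequences of [5], and their realization by three-point clusters in [11]. The construction in [11] penalizes a prefix or a suffix of the clusters. We assign the three sets differently, so that a request sequence can penalize any one cluster alone. This is also what makes Theorem 1.4 possible.

On a ladder, three sets simulate Meyerson's parking permit problem [14]. We include versions of his lower bounds for the costs and durations that a ladder provides.

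## 2 Preliminaries

An MSS on $(X,d)$ is specified by nonempty sets $K_1,\dots,K_m\subseteq X$ and an initial point $s_0$. At step $t$ one of the sets is requested. The server moves to a point $s_t$ of that set and pays $d(s_{t-1},s_t)$.

In an MTS, the requests are $m$ functions $X\to[0,\infty]$, each finite somewhere. The server may move anywhere, and it also pays the value of the request at $s_t$.

An algorithm is *$c$-competitive* if its expected cost is at most $c\cdot\mathrm{OPT}+\beta$ on every sequence, where $\beta$ does not depend on the sequence. We take all ratios to be at least $1$, and the adversary to be oblivious. Passing to a subspace cannot increase the ratios $c_m$ or $t_m$. A *word* is a finite request sequence.

We use Yao's principle [15] and the following results.

- **(F1)** Every $n$-point MTS has a deterministic $(2n-1)$-competitive algorithm [2] and a randomized $O(\log^2n)$-competitive algorithm [4].
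- **(F2)** For every $k$, some $k$-point metric $M$ has $c^{\mathrm{rand}}(M)=\Omega(\log^2k)$ [3].
- **(F3)** On the $n$-point uniform metric, $t_2^{\mathrm{rand}}=\Omega(\log n)$ [5].
- **(F4)** If the pairs of a set of size $q^{qs}$ receive $q\ge2$ colors, some $s$-subset is monochromatic. If $s\ge r\ge2$, the same holds when the $r$-subsets of a set of size $\operatorname{tow}(O(r),s)$ receive two colors [10].

A finite ultrametric space has an associated *tree*, whose nodes are its closed balls. The children of a ball of diameter $r>0$ are the equivalence classes of the relation "distance less than $r$". The diameters of the internal nodes above a leaf $z$ are exactly the positive distances from $z$.

## 3 Metrics without Large Obstructions

The upper bounds in Theorems 1.1 and 1.2 come from the following statement.

**Theorem 3.1.** *Let $X$ have no obstruction of order $N\ge2$, and let $K_1,\dots,K_m\subseteq X$. There are a set $Y\subseteq X$ with $|Y|\le\operatorname{tow}(O(N),m)$ and a $2^{O(N)}$-Lipschitz map $f:X\to Y$ such that $f(K_i)\subseteq K_i$ for all $i$.*

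Given $Y$ and $f$, move to $f(s_0)$ and run the deterministic algorithm of (F1) on $Y$, with request sets $K_i\cap Y$. The image under $f$ of any offline solution is feasible in $Y$, and its cost grows by a factor of at most $2^{O(N)}$. The ratio is therefore at most $2^{O(N)}|Y|$. Taking $N=\nu(X)+1$ proves the upper bounds.

### 3.1 Reduction to Ultrametrics

In this subsection we assume only that $X$ has no ladder of order $N\geq 2$. Put
$$L=64^N,\qquad B=4^{N+1}L .$$
Let $u(x,y)$ be the least $\delta$ such that some chain in $X$ from $x$ to $y$ has all steps of length at most $\delta$. This is an ultrametric, and $u\le d$. It is the standard ultrametric used for uniformly disconnected spaces [9].

**Lemma 3.2.** $d\le Lu$.

*Proof.* Suppose $d(z,z')>8^{2N}\delta$, where $\delta=u(z,z')>0$. Take a chain from $z$ to $z'$ with steps at most $\delta$. For $1\le i\le N$, let $x_i$ be its first point at distance at least $8^{N+i}\delta$ from $z$. Walking back from $x_i$, let $y_i$ be the first point at distance at least $8^{N-i}\delta$ from $x_i$.

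Each distance exceeds its threshold by at most $\delta$, hence by a factor of at most $2$. These points form a ladder of order $N$, a contradiction. ∎

We round the positive values of $u$ upward in three ways:

- $U$ rounds to the next integer power of $B$;
- $u_0$ rounds to the next even power of $B$;
- $u_1$ rounds to the next odd power of $B$.

All three are ultrametrics. We write $\sigma(e)$ for the $\sigma$-distance between the two points of a pair $e$.

**Observation 3.3.** *Let $\sigma\in\{U,u_0,u_1\}$. If $0<\sigma(e)<\sigma(e')<\sigma(e'')$, then $d(e'')\ge4d(e)$.*

*Proof.* Let $\gamma\in\{B,B^2\}$ be the ratio between consecutive possible values of $\sigma$. Then
$$d(e'')\ge u(e'')>\sigma(e'')/\gamma\ge\gamma\,\sigma(e)\ge\gamma\,d(e)/L\ge 4d(e).\qquad∎$$

**Lemma 3.4.** *Consider a family of nonempty subsets of $X$, each of $u$-diameter at most $r/B^2$. Suppose all $u$-distances between different sets lie in $(r/B,r]$. If the family has at least $2^{CN^2s}$ members, for an absolute constant $C$, then some $s$ of them are $(D,4^N)$-separated in the metric $d$, for some $D$.*

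*Proof.* Choose a representative of each set. Their mutual $d$-distances lie in $(r/B,Lr]$. Color each pair of representatives by $\lfloor\log_2d\rfloor$, which uses $O(N)$ colors. By (F4), some $s$ representatives have all distances in an interval $[D',2D')$, where $D'>r/(2B)$.

Each set has $d$-diameter at most $Lr/B^2\le D'/(2\cdot4^N)$. So $D=3D'/4$ works. ∎

### 3.2 Comparing Labeled Ultrametrics

**Labels.** As in [11], the *label* of a point $x$ is the set $\{i:x\in K_i\}$. A *homomorphism* between labeled ultrametric spaces is a map that preserves labels and does not increase distances.

**Ascents.** Let $A_1,A_2,\dots$ be a sequence of ultrametric spaces. An *ascent of length $h$* consists of indices $i_1<\dots<i_h$ and a pair of distinct points in each $A_{i_s}$, such that the distances of these pairs strictly increase with $s$.

**Lemma 3.5.** *Let $A_1,\dots,A_T$ be nonempty finite labeled ultrametric spaces, with $T>\operatorname{tow}(h+1,m)$. Then the sequence has an ascent of length $h+1$, or there is a homomorphism $A_i\to A_j$ for some $i<j$.*

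*Proof.* Suppose there is no ascent of length $h+1$. For distinct $x,y\in A_i$, let $r_i(x,y)\in\{1,\dots,h\}$ be the length of the longest ascent ending with this pair of $A_i$. Put $r_i(x,x)=0$.

The last pair of an ascent can be replaced by any pair of $A_i$ that is at least as far apart. Thus $r_i$ is a nondecreasing function of the distance in $A_i$, and so it is an ultrametric.

Call a closed $r_i$-ball of radius $k$ a *$k$-ball*. The *type* of a $0$-ball is the label of its point. The type of a $k$-ball is the set of types of the $(k-1)$-balls inside it. There are at most $\operatorname{tow}(k+1,m)$ types of $k$-balls. Each $A_i$ is a single $h$-ball, so $A_i$ and $A_j$ have the same type for some $i<j$.

We claim that between $k$-balls of the same type in $A_i$ and $A_j$ there is a label-preserving map $g$ with
$$r_j(g(x),g(y))\le r_i(x,y).\tag{1}$$
This is clear for $k=0$. For $k\ge1$, map each $(k-1)$-ball, by induction, into a $(k-1)$-ball of the same type. Points in different $(k-1)$-balls have $r_i$-distance $k$, and their images have $r_j$-distance at most $k$. This proves the claim, and gives a map $g:A_i\to A_j$.

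Suppose $g$ strictly increased the original distance of a pair $x,y$. Since $i<j$, we could append the pair $g(x),g(y)$ to a longest ascent ending with $x,y$. Then $r_j(g(x),g(y))>r_i(x,y)$, contradicting (1). Hence $g$ is a homomorphism. ∎

**Cores.** In analogy with graph homomorphisms [12], a *core* of a labeled ultrametric space $(Z,\sigma)$ is a smallest subset into which $Z$ has a homomorphism.

**Lemma 3.6.** *If $A$ is a child of a node $V$ in the tree of a core, then there is no homomorphism $A\to V\setminus A$.*

*Proof.* Suppose $g$ is one, and extend it by the identity outside $A$. For $x\in A$ and $y\notin A$ we have $\sigma(g(x),x)\le\operatorname{diam}V\le\sigma(x,y)$. The ultrametric inequality gives $\sigma(g(x),y)\le\sigma(x,y)$. So the extension is a homomorphism from the core to a proper subset, contradicting minimality. ∎

### 3.3 Bounding the Size of the Core

Now let $X$ have no obstruction of order $N$. Let $X_0$ be a core of $(X,u_0)$, and let $Y=X_1$ be a core of $(X_0,u_1)$. Both roundings are needed in Lemma 3.8, where sibling subtrees must be small compared with their true mutual distances. Put
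$$T=\operatorname{tow}(2N,m)+1 .$$
By Lemma 3.5, any sequence of $T$ spaces with no homomorphism from an earlier to a later one has an ascent of length $2N$.

**Lemma 3.7.** *Every root-to-leaf path in the tree of $(Y,U)$ has at most $2T$ internal nodes.*

*Proof.* Each value of $u_1$ corresponds to at most two values of $U$. It therefore suffices to show that paths in the tree of $(Y,u_1)$ have fewer than $T$ internal nodes.

Suppose $V_1\supsetneq\dots\supsetneq V_T$ are internal nodes above a leaf $z$. Let $A_i$ be a child of $V_i$ that does not contain $z$. For $i<j$ we have $A_j\subseteq V_i\setminus A_i$, so Lemma 3.6 excludes a homomorphism $A_i\to A_j$.

Hence there is an ascent, with pairs $x_s,y_s\in A_{i_s}$ for $1\le s\le2N$. The distance $u_1(z,x_s)$ is the diameter of $V_{i_s}$. Therefore
$$u_1(x_1,y_1)<\dots<u_1(x_{2N},y_{2N})<u_1(z,x_{2N})<\dots<u_1(z,x_1).$$
Keep the pairs with odd $s$ and reverse their order. By Observation 3.3 they form, with $z$, a ladder of order $N$. This is a contradiction. ∎

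**Lemma 3.8.** *Every node in the tree of $(Y,U)$ has at most $\operatorname{tow}(O(N),m)$ children.*

*Proof.* Take a node of diameter $r=B^\ell$, and let $p\in\{0,1\}$ be the parity of $\ell$. Choose one point $q_i$ from each child. Their mutual $u$-distances lie in $(r/B,r]$, so their mutual $u_p$-distances equal $r$.

All $q_i$ belong to $X_p$. Let $A_i$ be the closed ball of radius $r/B^2$ around $q_i$ in $(X_p,u_p)$. These balls are distinct children of one node in the tree of the core $X_p$. By Lemma 3.6, none has a homomorphism into another. They also satisfy the hypothesis of Lemma 3.4.

Suppose their number exceeds a sufficiently large bound of the form $\operatorname{tow}(O(N),m)$. By Lemma 3.4, we can pass to a $(D,4^N)$-separated subfamily that is large enough for the following use of (F4).

Color a $2N$-element subfamily red if, in index order, it has an ascent of length $2N$, and blue otherwise. By (F4), there is a monochromatic subfamily of size $T$. By Lemma 3.5 it is red.

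Now apply Lemma 3.5 to this subfamily in reverse order. We obtain $2N$ sets containing pairs whose distances strictly decrease in index order. These $2N$ sets are red, so they also contain pairs whose distances strictly increase. Keep every second set. By Observation 3.3, the chosen pairs form a crossing of order $N$, a contradiction. ∎

*Proof of Theorem 3.1.* Lemmas 3.7 and 3.8 give $|Y|\le\operatorname{tow}(O(N),m)$. Let $f=f_1\circ f_0$, where $f_0:X\to X_0$ and $f_1:X_0\to Y$ are the homomorphisms defining the cores. Then $f$ preserves labels. Using $d\le Lu_1$, $u_1\le Bu_0$ and $u_0\le B^2d$, we get
$$d(f(x),f(y))\le L\,u_1(f_0(x),f_0(y))\le LB\,u_0(x,y)\le LB^3d(x,y).$$
Finally, $LB^3=2^{O(N)}$. ∎

## 4 Lower Bounds with Three Request Types

**Theorem 4.1.** *Let $k\ge2$. Every obstruction of order $2k^2$ has a subspace with at most $4k$ points on which $c_3^{\det}=\Omega(k)$ and $c_3^{\mathrm{rand}}=\Omega(\log k)$.*

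Taking $k=\lfloor n/4\rfloor$ and using (F1) gives Theorem 1.1(b). Taking $k=\lfloor\sqrt{\nu(X)/2}\rfloor$ gives the lower bound in Theorem 1.2. We treat crossings in Section 4.1 and ladders in Section 4.2.

### 4.1 Crossings

**Lemma 4.2.** *Let $\lambda\ge1$, and let $C_i=\{x_i,y_i,x_i',y_i'\}$, $1\le i\le k$, be disjoint sets of diameter at most $D/\lambda$. Suppose $a_i=d(x_i,y_i)$ and $b_i=d(x_i',y_i')$ satisfy*
$$0<a_i\le b_i,\qquad a_{i+1}\le a_i/\lambda,\qquad b_{i+1}\ge\lambda b_i .$$
*Then there are three request sets, and words $W_1,\dots,W_k$ over them, such that:*

*(i) serving $W_j$ entirely inside $C_j$ costs at least $D$;*

*(ii) for $i\ne j$, from any point of $C_i$, the word $W_j$ can be served inside $C_i$ at cost at most $13D/\lambda$.*

*Proof.* Exchanging $x_i'$ and $y_i'$ if necessary, assume $d(x_i',x_i)\ge b_i/2$. Define
$$K_1=\bigcup_i\{x_i,x_i'\},\qquad K_2=\bigcup_i\{y_i,x_i'\},\qquad K_3=\bigcup_i\{x_i,y_i'\}.$$
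Fix $j$ and let $h=\lceil b_j/a_j\rceil\le2b_j/a_j$. A *block* is the word $(K_1K_2)^hK_3$. Let $W_j$ consist of $\lceil2D/b_j\rceil\le3D/b_j$ blocks.

Consider a block served inside $C_j$. If the server uses $x_j'$ before the last request, it must then reach $x_j$ or $y_j'$, at cost at least $b_j/2$. Otherwise it alternates between $x_j$ and $y_j$, at cost at least $ha_j\ge b_j$. This proves (i).

For $i>j$, a block can be served on $\{x_i,y_i\}$, starting and ending at $x_i$, at cost $2ha_i\le4b_j/\lambda$. For $i<j$, the server can wait at $x_i'$ and visit $y_i'$ only for $K_3$, at cost $2b_i\le2b_j/\lambda$ per block. Reaching the starting point costs at most $D/\lambda$. Summing over the blocks proves (ii). ∎

*Proof of Theorem 4.1 for crossings.* The ratio $b_i/a_i$ increases with $i$. So either $a_i\le b_i$ for the last $k^2$ sets, or $a_i\ge b_i$ for the first $k^2$ sets. The second case reduces to the first by reversing the order and exchanging the two pairs.

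Keep every $k$-th of these sets. The resulting $k$ sets are $(D,\lambda)$-separated with $\lambda=4^k$, and Lemma 4.2 applies. We work on their union. In each round the adversary issues one word $W_j$. A server that starts the round in $C_j$ pays at least $D$, whether it stays or leaves.

Against a deterministic algorithm, let $j$ be the index of its current set. In any $k-1$ consecutive rounds some index is unused. An offline server can serve these rounds in the corresponding set at cost at most $4D+13kD/\lambda=O(D)$. The ratio is $\Omega(k)$.

For the randomized bound, choose each $j$ independently and uniformly. Every online algorithm pays at least $D/k$ per round in expectation. Split the rounds greedily into maximal phases in which some index is unused. By the coupon collector calculation, the phase lengths are i.i.d. with mean $kH_k-1$, where $H_k$ is the $k$-th harmonic number.

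The offline cost is at most $4D$ per phase plus $13D/\lambda$ per round. Its long-run expected cost per round is thus $O(D/(k\log k))$. Yao's principle gives $\Omega(\log k)$. ∎

### 4.2 Ladders

Keep every $k$-th rung, retain $k$ of them, and put $\lambda=4^k$. Then
$$a_i\le b_i/4,\qquad a_{i+1}\le a_i/\lambda,\qquad b_{i+1}\ge\lambda b_i .\tag{2}$$

**Parking permits.** Let $\ell_i$ be the least power of two that is at least $b_i/a_i$. Divide time into days, and for each $i$ divide the days into consecutive *$i$-epochs* of length $\ell_i$. An *$i$-permit* costs $b_i$ and covers one $i$-epoch.

Days are revealed one at a time as dry or rainy. On a rainy day, the algorithm may buy permits for epochs containing that day, and it must then hold a permit covering the day. Inputs consist of whole $k$-epochs.

For $i\ge2$, put $\mu_i=b_i/b_{i-1}\ge\lambda$. By (2), the number of $(i-1)$-epochs in an $i$-epoch is an integer
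$$q_i=\ell_i/\ell_{i-1}\ge\lambda\mu_i/2 .$$

**Lemma 4.3** (after Meyerson [14]). *This permit problem has deterministic ratio $\Omega(k)$ and randomized ratio $\Omega(\log k)$.*

*Proof.* Call an epoch *wet* if it contains a rainy day.

*Deterministic bound.* Make a day rainy exactly when the algorithm holds no permit for it. Let $n_i$ count the wet $i$-epochs, and let $p_i$ count the $i$-permits bought.

A wet $i$-epoch is not covered by a permit bought before it began. If no permit of level at least $i$ is bought during it, then $i\ge2$ and each of its $q_i$ subepochs begins with a rainy day. Hence
$$n_i\le\sum_{j\ge i}p_j+n_{i-1}/q_i ,$$
where the last term is absent for $i=1$.

Multiply by $b_i$ and sum over $i$. Since $\sum_{i\le j}b_i\le2b_j$ and $b_i/q_i\le b_{i-1}/2$, we obtain $\sum_in_ib_i\le4\,\mathrm{ALG}$. Buying all wet $i$-epochs is feasible for each $i$, so $k\cdot\mathrm{OPT}\le4\,\mathrm{ALG}$. Every $k$-epoch is wet, so the costs grow without bound.

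*The random input.* Declare every $k$-epoch wet. In a wet $i$-epoch with $i\ge2$, exactly the first $\min(G,q_i)$ subepochs are wet. Here $G$ is a fresh geometric variable on $\{1,2,\dots\}$ with mean $\mu_i$. In a wet $1$-epoch, only the first day is rainy.

*Online cost.* Condition on the history up to a rainy day. We claim that the expected number of rainy days from this day through the end of its $i$-epoch is at most $b_i/b_1$. For $i=1$ the number is $1$. For $i\ge2$, memorylessness bounds the expected number of later wet subepochs by $\mu_i-1$. By induction, the total is at most $\mu_ib_{i-1}/b_1=b_i/b_1$.

Thus each purchase costs at least $b_1$ times the expected number of rainy days it goes on to cover. All rainy days are covered, so the expected online cost per $k$-epoch is at least
$$b_1\prod_{i=2}^k\mu_i\big(1-(1-1/\mu_i)^{q_i}\big)\ge b_k\big(1-ke^{-\lambda/2}\big)\ge b_k/2 .$$

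*Offline cost.* Let $\theta_ib_i$ be the expected optimal cost of a wet $i$-epoch using permits of level at most $i$. Then $\theta_1=1$. One can either buy the $i$-permit or cover the subepochs separately. Writing $\theta=\theta_{i-1}$ and $\mu=\mu_i$, concavity of the minimum gives
$$\theta_i\le\mathbb E\min(1,\theta G/\mu)=\theta-\frac\theta\mu\,\mathbb E(G-\mu/\theta)^+ .$$
With $t=\lceil\mu/\theta\rceil$,
$$\mathbb E(G-\mu/\theta)^+\ge\mathbb E(G-t)^+=\mu(1-1/\mu)^t\ge\mu\,4^{-t/\mu}\ge\tfrac12\mu\,4^{-1/\theta}.$$
So $r_i=1/\theta_i\ge1$ satisfies $r_i\ge r_{i-1}+\frac124^{-r_{i-1}}$. This implies $4^{r_i}\ge4^{r_{i-1}}+\frac12$, and hence $r_k=\Omega(\log k)$. Yao's principle, applied to many independent $k$-epochs, gives a ratio of at least $r_k/2$. ∎

*Proof of Theorem 4.1 for ladders.* Work on the $2k+1$ remaining points, starting at $z$. Define
$$K_1=\{z,x_1,\dots,x_k\},\qquad K_2=\{z,y_1,\dots,y_k\},\qquad K_3=\{x_1,\dots,x_k\}.$$
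Encode a dry day by $K_1K_2$ and a rainy day by $K_3K_1K_2$. By (2), rung $i$ is at distance at least $b_i/2$ from all other points.

Given an MSS algorithm, define a permit algorithm as follows. Whenever $K_3$ is served at $x_i$, buy the current $i$-permit unless it is already held.

Consider an $i$-epoch whose permit is bought. If the server stays on rung $i$ throughout the epoch, it pays at least $\ell_ia_i\ge b_i$ there. Otherwise it enters or leaves the rung during the epoch, paying at least $b_i/2$. Each move is charged by at most two permits. So the permits cost at most four times the total movement.

Conversely, take an optimal permit solution; its epochs are disjoint. Outside these epochs, wait at $z$. For each purchased $i$-epoch, go to $x_i$, serve the epoch on rung $i$, and return. This costs at most $2b_i+2\ell_ia_i\le6b_i$.

A $c$-competitive MSS algorithm therefore gives a $24c$-competitive permit algorithm. Lemma 4.3 completes the proof. ∎

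### 4.3 General Metrics

*Proof of Theorem 1.4.* Let $M=\{p_1,\dots,p_k\}$ with $k\ge2$. Rescale so that all distances in $M$ are at least $10$. The integer-valued metric $\bar d=\lceil d\rceil$ satisfies $d\le\bar d\le1.1d$. Let $\Delta$ be its diameter, and put $\lambda=270\Delta k^2$.

**The space.** For a unit vector $e$, let
$$x_i=y_i'=p_i,\qquad y_i=p_i+\lambda^{-k-i}e,\qquad x_i'=p_i+\lambda^{i-k-1}e .$$
Let $X$ be the union of these three-point clusters $C_i$. Lemma 4.2 applies with $D=1$. The projection $C_i\mapsto p_i$ is $1.25$-Lipschitz from $(X,d)$ to $(M,\bar d)$.

Let $\mathcal A$ be $c$-competitive for the resulting three sets. We construct an algorithm for arbitrary requests $\rho_1,\rho_2,\dots$ on $(M,\bar d)$.

**Filtering requests.** The simulation will lose a little on every request, so we first bound their number. Let $w_t(x)$ be the minimum cost of serving the first $t$ requests and then ending at $x$. Thus
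$$w_t(x)=\min_{y\in\rho_t}\big(w_{t-1}(y)+\bar d(y,x)\big).$$
These work functions are integer-valued, $1$-Lipschitz and nondecreasing in $t$. Also $w_t=w_{t-1}$ on $\rho_t$.

Let $S_t$ be the set of $x$ with $w_t(x)<w_t(y)+\bar d(y,x)$ for all $y\ne x$. Then $S_t\subseteq\rho_t$, and $w_t(x)=\min_{y\in S_t}(w_t(y)+\bar d(y,x))$ for every $x$.

Delete the steps with $w_t=w_{t-1}$, and replace each remaining request $\rho_t$ by $S_t$. This preserves the work functions, and hence $\mathrm{OPT}$. At a deleted step, a server in $S_{t-1}=S_t\subseteq\rho_t$ need not move. Each remaining step has $S_t\ne M$ and increases $\sum_xw_t(x)$ by at least $1$. So at most $k(\mathrm{OPT}+\Delta)$ steps remain.

**Simulation.** For a remaining request $S$, concatenate the words $W_j$ with $p_j\notin S$. Give $2\Delta$ repetitions of this concatenation to $\mathcal A$. If $\mathcal A$ visits some $C_i$ with $p_i\in S$, serve the request at $p_i$.

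Otherwise, serve it anywhere in $S$. In this case $\mathcal A$ pays at least $1$ per repetition, either by changing clusters or by property (i). This covers a detour of length $2\Delta$ from its projected trajectory. Our total cost is therefore at most $2.25$ times that of $\mathcal A$.

By property (ii), an offline server in $X$ can follow the optimal solution on $M$ with an extra cost of at most $27\Delta k/\lambda$ per remaining request. Its total cost is at most $1.1\,\mathrm{OPT}+\Delta$. Returning from $\bar d$ to $d$, our ratio is at most $2.25\cdot1.1^2c<3c$.

Finally, every finite metric embeds isometrically in some $\ell_\infty^k$. Thus (F2) gives the lower bound $\Omega(\log^2n)$, and (F1) matches it. ∎

## 5 Parametrized Metrical Task Systems

This section proves Theorem 1.5. We first show that rays and pairings of all orders each force the ratios $\Omega(n)$ and $\Omega(\log n)$ with two tasks. The matching deterministic upper bound is (F1).

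### 5.1 Rays and Pairings

Fix $k\ge2$ and put $\lambda=4^k$.

**Rays.** From a ray of order $k^2$, keep $z$ and every $k$-th other point. Let $b_i=d(z,x_i)$ and $a_i=b_1\lambda^{-i}$, so that (2) holds.

Use a dry task and a rainy task. Both cost $a_i$ at $x_i$. At $z$, the dry task costs $0$ and the rainy task costs $\infty$. The reduction of Section 4.2 applies with rung $\{x_i\}$, the service cost $a_i$ replacing the daily movement. This gives ratios $\Omega(k)$ and $\Omega(\log k)$ on $k+1$ points.

**Pairings.** We adapt the paired-uniform construction of [5]. Take $(D,\lambda)$-separated pairs $C_i=\{x_i,y_i\}$, $1\le i\le k$, and let $\eta$ be the least distance within a pair. Define two tasks by
$$\rho(x_i)=\eta\lambda^{-i},\quad\rho(y_i)=0,\qquad\rho'(x_i)=0,\quad\rho'(y_i)=\eta\lambda^{i-k-1}.$$
Consider a block of $\lambda^j$ copies of $\rho$ followed by $\lambda^{k+1-j}$ copies of $\rho'$. Inside $C_j$ it costs at least $\eta$. It costs at most $\eta/\lambda$ at $x_i$ for $i>j$, and at $y_i$ for $i<j$.

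Repeating the block $\lceil D/\eta\rceil$ times gives words with properties (i) and (ii) of Lemma 4.2. The argument of Section 4.1 gives ratios $\Omega(k)$ and $\Omega(\log k)$ on $2k$ points.

### 5.2 The Remaining Classes

Now suppose no member of $\mathcal C$ contains a ray or a pairing of order $N\ge2$. Constants below may depend on $N$ and $m$.

A ladder contains a ray, so Section 3.1 applies to every subspace $X$ of a member of $\mathcal C$. We may replace $d$ by $U$, which changes ratios by a factor of at most $LB$. By Observation 3.3, every path in the tree of $(X,U)$ has fewer than $2N$ internal nodes.

**Lower bound.** A sufficiently large $X$ has a node with at least $n$ children. One point from each of $n$ children forms a uniform subspace in $U$. So (F3) gives $\Omega(\log n)$, even for randomized algorithms.

**Partitioning the space.** Let $|X|\le n$. Call a child of a node of diameter $r$ *heavy* if it contains two distinct points at $U$-distance at most $r/B^2$. By Lemma 3.4, each node has boundedly many heavy children, since otherwise these pairs would give a pairing of order $N$.

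Starting at the root, form one part from the union of the children that are not heavy, and recurse into the heavy children. Discard empty parts. This partitions $X$ into a bounded number of parts.

Let $r_P$ be the diameter of the node that produced part $P$. Positive distances inside $P$ lie in $[r_P/B,r_P]$. All distances between two given parts $P$ and $P'$ are equal, and they are at least $\max(r_P,r_{P'})$.

**Small tasks.** We may assume that all task values are finite and at most the least positive distance. First, replace $\infty$ by the largest finite task value plus twice the diameter. A detour to a finite entry is then never more expensive than paying this value.

Next, split each task into many equal small copies. This does not increase the optimum. A solution for the copies gives a solution of no greater cost for the original task, by serving it at the cheapest point used for its copies.

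**Lemma 5.1.** *Each part $P$ has a deterministic algorithm $\mathcal A_P$, staying inside $P$, whose cost on any time interval $I$ is at most*
$$O(\log n)\cdot\big(\mathrm{OPT}_P(I)+r_P\big).$$
*Here $\mathrm{OPT}_P(I)$ is the least cost of serving $I$ inside $P$, with a free choice of starting point.*

*Proof.* This is a variant of the uniform-metric algorithm of [5]. Write $r=r_P$. The algorithm works in phases, each divided into rounds. A point of $P$ is *alive* while the sum of its task values in the current phase is less than $r$.

At the start of a round, let $S$ be the set of alive points. Choose $s\in S$ such that, for each task, at least $|S|/m$ points of $S$ cost at least as much as $s$. Such a point exists because fewer than $|S|/m$ points fail the condition for any one task.

Stay at $s$ until the service cost of the round reaches $mr$. Some task type has then contributed at least $r$, so at least $|S|/m$ points of $S$ have died. Start a new round, or a new phase if no point is alive.

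A round costs at most $(m+2)r$, and a phase has at most $m\ln n+1$ rounds. Any solution inside $P$ pays at least $r/B$ in each complete phase, whether it moves or not. An interval meets at most two phases that it does not contain completely. The bound follows. ∎

**Combining the parts.** Simulate every $\mathcal A_P$ on the whole input. Define an auxiliary MTS whose states are the parts, with the distances above. At each step, the service cost of state $P$ is the cost that $\mathcal A_P$ pays at that step.

Run the deterministic algorithm of (F1) on this system. It has a constant ratio, since the number of parts is bounded. When it is in state $P$, place the real server where $\mathcal A_P$ is. The real cost is at most the auxiliary cost, up to an additive constant.

Now follow the parts visited by an optimal offline server. By Lemma 5.1, a visit to $P$ during an interval $I$ has auxiliary service cost $O(\log n)(\mathrm{OPT}_P(I)+r_P)$. Except on the first visit, the offline server paid at least $r_P$ to enter $P$. So the auxiliary optimum is at most $O(\log n)\cdot\mathrm{OPT}$ plus a constant. This proves Theorem 1.5. ∎

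## 6 Open Problems

For deterministic algorithms, the growth in $n$ is now known on every class of metrics and for every fixed $m\ge3$, for both MSS and MTS. For randomized algorithms, Theorem 1.1(b) leaves the ratio between $\Omega(\log n)$ and $O(\log^2n)$. Theorem 1.4 shows that three sets match unrestricted requests on the finite subsets of any normed space, up to a constant factor and a tripling of $n$. Does the same hold for every class with unbounded $\nu$?

It would also be interesting to classify the dependence on $m$ when $\nu$ is bounded. It is linear on weighted stars and exponential on two-level HSTs, and Theorem 1.2 allows towers. Which forbidden configurations characterize the classes with a ratio polynomial in $m$?
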